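\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathsf D}}
\newcommand{\dd}{{\mathsf d}}
\newcommand{\EE}{{\mathscr E}}
\newcommand{\pa}{\partial}
\newcommand{\TX}{T\mathcal X}

\begin{document}

\title[From variational symmetries to pluri-Lagrangian 1-forms]
{From variational symmetries to pluri-Lagrangian 1-forms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petrera and Suris showed that a non-degenerate Lagrangian system with $m$
commuting variational symmetries carries a pluri-Lagrangian 1-form in $m+1$
times, whose multi-time Euler-Lagrange equations are equivalent to the
consistent system formed by the equations of motion and the symmetry flows.
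We give a short self-contained proof. It rests on the fact that a vector field
commuting with a second order dynamics is determined by its action on the
positions. Applied to the Hamiltonian vector field of a Noether integral, this
fact gives the equivalence. Applied to the commutator of two such fields, it
gives the consistency.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the variational description of commuting flows in
classical mechanics. Lobb and Nijhoff \cite{LN} proposed to encode a compatible
family of equations in a single Lagrangian differential form on the space of
all independent variables. For ordinary differential equations this is a
1-form \cite{YLN,S1}, and one looks for functions which make its integral
critical along every curve in the multi-time. Such functions are characterized
by the \emph{multi-time Euler-Lagrange equations} \cite{S1}.

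Petrera and Suris \cite{PS} constructed a 1-form of this kind from any family
of commuting variational symmetries of a non-degenerate Lagrange function.
Their main result, \cite[Theorem 10]{PS}, identifies its multi-time
Euler-Lagrange equations with a consistent system made of the equations of
motion and the symmetry flows. Two things need proof. First, the multi-time
equations contain an extra equation for the momenta in each new time, and
these equations must be shown to be redundant. In \cite[Proposition 11]{PS}
this is a computation with two integrations by parts. Second, the flows must
be shown to commute. In \cite{PS}, the passage from commuting symmetries to
commuting flows on the phase space occupies Theorem 2, Propositions 4 and 5,
and Theorem 6, and involves an explicit formula for the commutator of two
symmetries away from solutions.

Here both points are settled by the single line
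\begin{equation}\label{eq: idea}
Y\dot x=YX_0x=X_0Yx,
\end{equation}
valid for every vector field $Y$ which commutes with the Euler-Lagrange vector
field $X_0$. The work closest to ours falls into three groups.

\begin{itemize}
\item \emph{The double zero argument.} Following \cite{S2}, Sleigh, Nijhoff and
Caudrelier \cite[Theorem 3.1]{SNC} attach to one variational symmetry, in any
number of independent variables, a form $\mathcal L$ for which $\dd\mathcal L$
is the product of the two equations. Their proof is short, but it relies on the
characterization of the multi-time equations by $\delta\dd\mathcal L=0$ and,
for compatibility, on the theorem that variational symmetries preserve the
Euler-Lagrange equations. We need neither result, and we treat any number of
symmetries. For hierarchies of partial differential equations see also
\cite{PV}, and for non-commuting flows see \cite{CNSV}.

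\item \emph{Multi-time equations as Hamilton's equations.} The equations of a
1-form with coefficients $p\cdot x_{t_k}-H_k$ are Hamiltonian. This was
observed in the phase space in \cite[Section 9]{PS}. In the configuration
space it was shown by Vermeeren \cite[Theorem 3.2]{V} for Lagrange functions
of mechanical type, and by Caudrelier and Harland \cite[Section 3.1]{CH} by
means of a multi-time Legendre transformation; see also \cite{S1}. Step 1 of
our proof is a version of this observation. By itself it settles neither of
the two points above.

\item \emph{Noether's theorem on the tangent bundle.} Lemma \ref{lem: Noether}
below is the classical correspondence between variational symmetries and
Hamiltonian integrals; see \cite{SC}, \cite[Theorem 2]{PS} and \cite{An}.
Formula \eqref{eq: idea} is classical as well: in the terminology of Marmo and
Mukunda \cite{MM}, a dynamical symmetry is a Newtonoid vector field (see
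\cite[Section 2.3]{Ca}).
\end{itemize}

Thus neither the theorem nor the individual lemmas are new. Our contribution is
the proof, in which two applications of \eqref{eq: idea} replace the
computations of \cite{PS} listed above. All lemmas are proved here. Apart from
calculus, we use only the existence and uniqueness theorem for ordinary
differential equations and the fact that commuting vector fields have
commuting local flows.

The paper is organized in the following way. Section \ref{Sect def} fixes the
definitions. Section \ref{Sect fields} contains two lemmas, and Section
\ref{Sect main} the theorem and its proof. The remaining sections are not
needed for that proof. In Section \ref{Sect closed} we derive the variational
principle and the almost closedness of the 1-form in the same notation, and
Section \ref{Sect examples} gives two examples.

\section{Variational symmetries and multi-time equations}
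\label{Sect def}

All functions are smooth. Our statements are local in the configuration space
$\mathcal X$, so we take it to be a connected open subset of $\R^N$. We write
$a\cdot b=\sum_i a_ib_i$, and operators act on vectors componentwise. For a
Lagrange function $L(x,\dot x)$ on $\TX$, set
\[
p=\frac{\pa L}{\pa\dot x},\qquad \EE=\frac{\pa L}{\pa x}-\D_tp,
\]
where $\D_t$ is the total time derivative. The Euler-Lagrange equations are
$\EE=0$. As in \cite{PS}, we assume that $L$ is non-degenerate, that is,
$\det(\pa p/\pa\dot x)\ne0$. This has two consequences: $(x,p)$ are local
coordinates on $\TX$, and, for fixed $(x,\dot x)$, the map
$\ddot x\mapsto\EE$ is an affine bijection of $\R^N$.

A generalized vector field $v_k=V^{(k)}(x,\dot x)\cdot\pa/\pa x$ acts on
functions $f(x,\dot x)$ by
\begin{equation}\label{eq: Dv}
\D_{v_k}f=V^{(k)}\cdot\frac{\pa f}{\pa x}
+\big(\D_tV^{(k)}\big)\cdot\frac{\pa f}{\pa\dot x}.
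\end{equation}

\begin{definition}{\bf (Variational symmetry and Noether integral)}
The field $v_k$ is a \emph{variational symmetry} of $L$ with the \emph{flux}
$F_k(x,\dot x)$ if $\D_{v_k}L=\D_tF_k$ identically in $(x,\dot x,\ddot x)$. Its
\emph{Noether integral} is $J_k=p\cdot V^{(k)}-F_k$.
\end{definition}

\begin{definition}{\bf (Commuting symmetries)}
Variational symmetries $v_k$, $v_\ell$ \emph{commute} if
$\D_{v_k}V^{(\ell)}-\D_{v_\ell}V^{(k)}$ vanishes whenever $\EE=0$.
\end{definition}

The last expression is affine in $\ddot x$, hence in $\EE$. So the condition is
the same as that of \cite{PS}, where the expression is required to equal
$r(x,\dot x)\EE$ for some matrix $r$.

Now let $x$ depend on $m+1$ times $t_0=t,t_1,\dots,t_m$, with
$\dot x=x_{t_0}$.

\begin{definition}{\bf (Multi-time Euler-Lagrange equations)}
For a 1-form $\sum_{k=0}^mL_k(x,x_{t_0},\dots,x_{t_m})\,\dd t_k$, these are the
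equations
\begin{equation}\label{eq: multi}
\frac{\pa L_k}{\pa x_{t_\ell}}=0\quad(k\neq\ell),\qquad
\frac{\pa L_0}{\pa x_{t_0}}=\dots=\frac{\pa L_m}{\pa x_{t_m}},\qquad
\D_{t_k}\frac{\pa L_k}{\pa x_{t_k}}=\frac{\pa L_k}{\pa x}.
\end{equation}
\end{definition}

\section{Hamiltonian vector fields on the tangent bundle}
\label{Sect fields}

We write $f_x$, $f_p$ for partial derivatives in the coordinates $(x,p)$, while
$\pa/\pa x$ still means the derivative at fixed $\dot x$. The Hamiltonian
vector field $X_f$ of a function $f$ on $\TX$ is given by
\[
X_fg=f_p\cdot g_x-f_x\cdot g_p=-X_gf,
\]
so that
\begin{equation}\label{eq: df}
\dd f=X_fx\cdot\dd p-X_fp\cdot\dd x.
\end{equation}
We recall the standard formula
\begin{equation}\label{eq: bracket}
[X_f,X_g]=X_h,\qquad h=X_fg.
\end{equation}
Indeed, the Leibniz rule gives $h_p=X_f(g_p)-X_g(f_p)$ and
$h_x=X_f(g_x)-X_g(f_x)$, so the two sides agree on $x$ and on $p$.

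Let $v_1,\dots,v_m$ be variational symmetries, let $J_0=p\cdot\dot x-L$ be the
energy, and abbreviate $X_k=X_{J_k}$ for $k=0,\dots,m$. From
$\dd J_0=\dot x\cdot\dd p-(\pa L/\pa x)\cdot\dd x$ we read off
$X_0x=\dot x$ and $X_0p=\pa L/\pa x$. Thus $\EE=X_0p-\D_tp$, and the equations
$\EE=0$ say that $(x,\dot x)$ moves along $X_0$. By the chain rule,
\begin{equation}\label{eq: Dt}
\D_tf=X_0f-f_p\cdot\EE\qquad\text{for every function $f$ on $\TX$.}
\end{equation}

\begin{lemma}\label{lem: Noether}{\bf (From a symmetry to a commuting field)}
For $k=1,\dots,m$ we have $X_kx=V^{(k)}$, $X_0J_k=0$ and $[X_0,X_k]=0$.
\end{lemma}

\begin{proof}
Since $\D_tF_k=\D_{v_k}L=V^{(k)}\cdot\pa L/\pa x+p\cdot\D_tV^{(k)}$, we get
\[
\D_tJ_k=V^{(k)}\cdot\D_tp+p\cdot\D_tV^{(k)}-\D_tF_k=-V^{(k)}\cdot\EE.
\]
Compare this with \eqref{eq: Dt} for $f=J_k$. At each point of $\TX$ the vector
$\EE$ can take any value, so $(J_k)_p=V^{(k)}$ and $X_0J_k=0$. The last claim
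follows from \eqref{eq: bracket}.
\end{proof}

\begin{lemma}\label{lem: velocities}{\bf (Positions determine velocities)}
If a vector field $Y$ on $\TX$ commutes with $X_0$, then $Y\dot x=X_0(Yx)$.
\end{lemma}

\begin{proof}
$Y\dot x=YX_0x=X_0Yx$.
\end{proof}

\section{From variational symmetries to a pluri-Lagrangian 1-form}
\label{Sect main}

The following statement contains \cite[Theorem 10]{PS}. It also records that
commutativity plays no role in the equivalence, and is necessary for
consistency.

\begin{theorem}\label{th: main}{\bf (Petrera--Suris theorem)}
Let $v_1,\dots,v_m$ be variational symmetries of a non-degenerate Lagrange
function $L$. Set $\mathcal L=L\,\dd t+\sum_{k=1}^mL_k\,\dd t_k$, where
\[
L_k(x,\dot x,x_{t_k})=p\cdot x_{t_k}-J_k=p\cdot\big(x_{t_k}-V^{(k)}\big)+F_k.
\]

{\rm a)} The multi-time Euler-Lagrange equations of $\mathcal L$ are equivalent
to the system
\begin{equation}\label{eq: system}
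\EE=0,\qquad x_{t_k}=V^{(k)}(x,\dot x),\quad k=1,\dots,m.
\end{equation}

{\rm b)} If the symmetries commute pairwise, then \eqref{eq: system} is
consistent: it has a unique local solution for any prescribed value of
$(x,\dot x)$ at the origin of the multi-time. Conversely, consistency implies
that the symmetries commute pairwise.
\end{theorem}

\begin{proof}
For a function $x(t,t_1,\dots,t_m)$, let $z=(x,\dot x)$ be its lift to $\TX$.

\smallskip
\emph{Step 1: Hamiltonian form of the equations.} For our 1-form, the second
group of equations in \eqref{eq: multi} holds identically, with the common
value $p$. The first group holds identically unless $\ell=0$. What remains is
$\EE=0$, that is, $z_t=X_0(z)$, together with
\[
\frac{\pa L_k}{\pa\dot x}=0,\qquad \frac{\pa L_k}{\pa x}=p_{t_k},
\qquad k=1,\dots,m.
\]
Freeze $x_{t_k}$ and regard $L_k$ as a function on $\TX$. The last two
equations say that its differential at the point $z$ equals
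$p_{t_k}\cdot\dd x$. By \eqref{eq: df}, this differential is
\[
x_{t_k}\cdot\dd p-\dd J_k=(x_{t_k}-X_kx)\cdot\dd p+X_kp\cdot\dd x.
\]
So they are equivalent to $x_{t_k}=X_kx$, $p_{t_k}=X_kp$, and
\eqref{eq: multi} becomes
\begin{equation}\label{eq: flows}
z_{t_k}=X_k(z),\qquad k=0,\dots,m.
\end{equation}

\emph{Step 2: equivalence.} Lemma \ref{lem: Noether} and Lemma
\ref{lem: velocities} with $Y=X_k$ give
\begin{equation}\label{eq: Xk}
X_kx=V^{(k)},\qquad X_k\dot x=X_0V^{(k)},\qquad k=1,\dots,m.
\end{equation}
Hence, in the coordinates $(x,\dot x)$, the $k$-th equation \eqref{eq: flows}
reads
\[
x_{t_k}=V^{(k)},\qquad \dot x_{t_k}=X_0V^{(k)}.
\]
When $\EE=0$, the second of these is the $t$-derivative of the first, by
\eqref{eq: Dt}. This proves a).

\smallskip
\emph{Step 3: consistency.} When $\EE=0$, formulas \eqref{eq: Dv},
\eqref{eq: Dt} and \eqref{eq: Xk} show that $\D_{v_k}f=X_kf$. So for
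$1\le k,\ell\le m$ the field $Y=[X_k,X_\ell]$ satisfies
\begin{equation}\label{eq: Yx}
Yx=X_kV^{(\ell)}-X_\ell V^{(k)}
=\big(\D_{v_k}V^{(\ell)}-\D_{v_\ell}V^{(k)}\big)\big|_{\EE=0}.
\end{equation}
If the symmetries commute, then $Yx=0$. The field $Y$ commutes with $X_0$
because $X_k$ and $X_\ell$ do, so Lemma \ref{lem: velocities} gives
$Y\dot x=0$. Thus $Y=0$, and $X_0,\dots,X_m$ commute pairwise. If $\Phi_k$ are
their local flows, then
\[
z=\Phi_0^{t}\circ\Phi_1^{t_1}\circ\dots\circ\Phi_m^{t_m}(z^*)
\]
is the unique local solution of \eqref{eq: flows} with the initial value
$z^*\in\TX$. It is the lift of its $x$-component, since $X_0x=\dot x$. By
Step 2, this component is the required solution of \eqref{eq: system}.

Conversely, along any solution of \eqref{eq: flows} we have
$Yx=x_{t_\ell t_k}-x_{t_kt_\ell}=0$. If a solution passes through every point
of $\TX$, then $v_k$ and $v_\ell$ commute by \eqref{eq: Yx}.
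\end{proof}

\section{Criticality and almost closedness}
\label{Sect closed}

With $L_0=L$, all coefficients of $\mathcal L$ have the form
$L_k=p\cdot x_{t_k}-J_k$. For an arbitrary function $x$ of the multi-time, put
\[
A_k=x_{t_k}-X_kx,\qquad B_k=p_{t_k}-X_kp,\qquad k=0,\dots,m.
\]
Then $A_0=0$, $B_0=-\EE$, and \eqref{eq: flows} says that all $A_k$ and $B_k$
vanish. The next proposition follows from Theorem \ref{th: main} and
\cite[Theorem 1]{S1}, but a direct proof is just as quick.

\begin{proposition}{\bf (Criticality along all curves)}
A function $x$ solves \eqref{eq: system} if and only if, for every curve
$\Gamma$ in its domain, $\int_\Gamma\mathcal L$ is critical with respect to
variations $\delta x$ vanishing at the endpoints of $\Gamma$.
\end{proposition}

\begin{proof}
By \eqref{eq: df}, we have
$\delta L_k=\D_{t_k}(p\cdot\delta x)+A_k\cdot\delta p-B_k\cdot\delta x$, so
\[
\delta\int_\Gamma\mathcal L
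=\int_\Gamma\sum_{k=0}^m(A_k\cdot\delta p-B_k\cdot\delta x)\,\dd t_k.
\]
This vanishes on solutions. For the converse, segments parallel to the $t$-axis
give $B_0=0$. On a segment parallel to the $t_k$-axis, $k\geq1$, and lying in
the hyperplane $t=t^*$, take $\delta x=a(t_k)+(t-t^*)b(t_k)$ with $a$, $b$
supported inside the segment. There $\delta x=a$ and $\delta\dot x=b$. By
non-degeneracy, $\delta x$ and $\delta p$ can therefore be prescribed
independently, and $A_k=B_k=0$.
\end{proof}

The following identity is a counterpart of \cite[Proposition 12]{PS}. Its phase
space version appears in \cite[Section 2.2]{CH}.

\begin{proposition}{\bf (Almost closedness)}
For $0\le k,\ell\le m$ and any function $x$,
\[
\D_{t_k}L_\ell-\D_{t_\ell}L_k=c_{k\ell}+B_k\cdot A_\ell-B_\ell\cdot A_k,
\qquad c_{k\ell}=X_\ell J_k.
\]
Here $c_{0\ell}=0$, and all $c_{k\ell}$ are constant if the symmetries commute
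pairwise.
\end{proposition}

\begin{proof}
The left-hand side equals
\[
p_{t_k}\cdot x_{t_\ell}-p_{t_\ell}\cdot x_{t_k}-\D_{t_k}J_\ell+\D_{t_\ell}J_k.
\]
By \eqref{eq: df},
\[
\D_{t_k}J_\ell=X_\ell x\cdot p_{t_k}-X_\ell p\cdot x_{t_k},\qquad
c_{k\ell}=X_kx\cdot X_\ell p-X_kp\cdot X_\ell x,
\]
and the identity follows on expanding its right-hand side. Lemma
\ref{lem: Noether} gives $c_{0\ell}=-X_0J_\ell=0$. By \eqref{eq: bracket}, the
Hamiltonian vector field of $c_{k\ell}$ is $[X_\ell,X_k]$. For commuting
symmetries it vanishes by Step 3, so $\dd c_{k\ell}=0$.
\end{proof}

\section{Examples}
\label{Sect examples}

\subsection{Toda lattice}
Let $a_i={\rm e}^{x_{i+1}-x_i}$, with indices modulo $N$, and let
$L=\sum_i(\frac12\dot x_i^2-a_i)$. Then $p=\dot x$,
$X_0\dot x_i=a_i-a_{i-1}$ and $X_0a_i=(\dot x_{i+1}-\dot x_i)a_i$. The first
symmetry considered in \cite{PS} has
\[
V_i^{(1)}=\dot x_i^2+a_i+a_{i-1},\qquad
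J_1=\sum_i\Big(\tfrac13\dot x_i^3+(\dot x_i+\dot x_{i+1})a_i\Big).
\]
The extra multi-time equation for the momenta is
\[
(\dot x_i)_{t_1}=-\frac{\pa J_1}{\pa x_i}
=(\dot x_i+\dot x_{i+1})a_i-(\dot x_{i-1}+\dot x_i)a_{i-1}.
\]
Its right-hand side is $X_0V_i^{(1)}$, in agreement with \eqref{eq: Xk}.

\subsection{Particle in a constant magnetic field}
For $L=\frac12(\dot x_1^2+\dot x_2^2)+\beta x_1\dot x_2$ we have
$p=(\dot x_1,\dot x_2+\beta x_1)$. The translations $v_k=\pa/\pa x_k$, $k=1,2$,
are commuting variational symmetries with $F_1=\beta x_2$ and $F_2=0$. Hence
$J_1=p_1-\beta x_2$, $J_2=p_2$ and $c_{12}=X_2J_1=-\beta$. For $\beta\neq0$ the
multi-time equations are consistent, although $\mathcal L$ is not closed on
their solutions.

\section{Conclusions}

The redundancy of the momentum equations and the commutativity of the flows
have a common cause: a vector field commuting with $X_0$ is known once its
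action on the positions is known. For this reason the hypothesis of
commutativity is used only on solutions, and the proof of Theorem
\ref{th: main} needs no formula for the matrix $r$ and no relation between the
fluxes. The argument depends on the non-degeneracy of $L$ and on a
finite-dimensional phase space. For partial differential equations, the methods
of \cite{SNC,PV} remain the appropriate ones.

\end{document}
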